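\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\cc}{\curvearrowright}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Coinduced actions, orbit equivalence and ping-pong}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L. Bowen proved that if essentially free probability measure-preserving actions of countable groups $G_1$ and $G_2$ are orbit equivalent, then so are the actions of $G_1*H$ and $G_2*H$ coinduced from them, for every countable group $H$. We give a short proof. The main step, that the orbit equivalence preserves measure, is reduced to one inclusion of $\sigma$-algebras by means of a ping-pong lemma for independence.
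\end{abstract}

\noindent
{\bf Keywords}: orbit equivalence, coinduction, free products, ping-pong lemma.\\
{\bf MSC}: 37A20

\section{Introduction}

All groups in this note are countable and all probability spaces are standard. We write $G\cc(X,\mu)$ for a probability measure-preserving (p.m.p.) Borel action, and call it {\em essentially free} if almost every point has trivial stabilizer. Two actions $G_1\cc(X_1,\mu_1)$ and $G_2\cc(X_2,\mu_2)$ are {\em orbit equivalent} (OE) if there is a measure-preserving Borel isomorphism $\phi$ between invariant conull Borel subsets of $X_1$ and $X_2$ such that $\phi(G_1x)=G_2\phi(x)$ for all $x$ in its domain.

The basic examples are the {\em Bernoulli shifts} $G\cc(K^G,\kappa^G)$, given by $(gx)(g')=x(g^{-1}g')$. Such a shift is {\em nontrivial} if $\kappa$ is not a point mass. If $G$ is infinite, a nontrivial Bernoulli shift is ergodic and essentially free.

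By work of H. Dye [Dy59] and of D. Ornstein and B. Weiss [OW80] (see also [CFW81]), any two essentially free ergodic p.m.p. actions of infinite amenable groups are OE. In particular, orbit equivalence does not distinguish their nontrivial Bernoulli shifts. L. Bowen discovered that this last fact survives the passage to a free product.

\begin{thm}[{[Bo11]}]\label{thm:bernoulli}
If $G_1$ and $G_2$ are infinite amenable groups and $H$ is any group, then every nontrivial Bernoulli shift over $G_1*H$ is OE to every nontrivial Bernoulli shift over $G_2*H$.
\end{thm}

The case $G_1=G_2=\Z$ with $H$ free gives:

\begin{cor}[{[Bo11]}]
A nontrivial free group has only one nontrivial Bernoulli shift up to orbit equivalence.
\end{cor}

Bowen derived these results from a general theorem on coinduced actions, Theorem \ref{thm:main} below. Our purpose is to simplify its proof.

The simplest earlier proof we know of is due to N. Meesschaert, S. Raum and S. Vaes [MRV13, \S2], who also obtain a version equivariant for a compact group. They let both free products act on one space with the same orbits, and check that the new action is again coinduced. In both [Bo11] and [MRV13], most of the work goes into showing that the new coordinates are independent, and the method is the same. The Zimmer cocycle is extended to the free product. It is shown to induce, at almost every point, a length-preserving bijection between coset representatives, whose values on words of length $n$ depend only on coordinates of smaller length. Independence then follows one length at a time, by conditioning on the shorter words.

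The proof given here needs none of these steps. They are replaced by Lemma \ref{lem:pingpong}, an elementary statement about a single action, and the formula (\ref{eqn:key}).

\subsection{Statement of results}

\begin{defn}\label{defn:coinduced}
Given groups $G<\Gamma$ and an action $G\cc(X,\mu)$, put
$$Y:=\{y\in X^\Gamma:~y(\gamma g)=g^{-1}y(\gamma)\text{ for all }\gamma\in\Gamma,\ g\in G\}.$$
The group $\Gamma$ acts on $Y$ by the shift, $(\delta y)(\gamma)=y(\delta^{-1}\gamma)$. Restriction to a set $T$ of representatives for $\Gamma/G$ identifies $Y$ with $X^T$. Let $\nu$ be the measure corresponding to $\mu^T$. Since $G$ preserves $\mu$, this is the unique probability measure on $Y$ for which
\begin{quote}
every coordinate $y(\gamma)$ has law $\mu$, and coordinates taken from distinct cosets $\gamma G$ are jointly independent.
\end{quote}
In particular $\nu$ is shift-invariant. We call $\Gamma\cc(Y,\nu)$ the {\em coinduced action}.
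\end{defn}

The map $\rho:Y\to X$ given by $\rho(y):=y(e)$ satisfies
\begin{equation}\label{eqn:rho}
\rho(gy)=g\rho(y)\quad\text{and}\quad y(\gamma)=\rho(\gamma^{-1}y)\qquad(g\in G,\ \gamma\in\Gamma).
\end{equation}

\begin{thm}[{[Bo11]}]\label{thm:main}
Let $G_1,G_2,H$ be countable groups and set $\Gamma_i=G_i*H$. For $i=1,2$, let $G_i\cc(X_i,\mu_i)$ be an essentially free p.m.p. action and let $\Gamma_i\cc(Y_i,\nu_i)$ be its coinduced action. If the actions of $G_1$ and $G_2$ are OE, then so are the actions of $\Gamma_1$ and $\Gamma_2$.
\end{thm}

For completeness we recall how Theorem \ref{thm:bernoulli} follows.

\begin{proof}[Proof of Theorem \ref{thm:bernoulli}]
For $G<\Gamma$, the formula $y(\gamma)(g):=z(\gamma g)$ defines an isomorphism $z\mapsto y$ from the Bernoulli shift $\Gamma\cc(K^\Gamma,\kappa^\Gamma)$ to the action coinduced from $G\cc(K^G,\kappa^G)$. So the two given shifts are coinduced from nontrivial Bernoulli shifts over $G_1$ and $G_2$. These are OE by the Ornstein--Weiss theorem quoted above, and Theorem \ref{thm:main} applies.
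\end{proof}

\subsection{The idea behind the proof}

The cosets of $G$ in $G*H$ are vertices of the Bass--Serre tree. Any two of them are separated by an edge, and the group acts transitively on edges. So to prove that a stationary process indexed by these cosets is jointly independent, it is enough to know that the two sides of {\em one} edge are independent of each other.

The two sides generate $\sigma$-algebras $\cA$ and $\cB$ on which the factors play ping-pong: nontrivial elements of $G$ send $\cA$ into $\cB$, and nontrivial elements of $H$ send $\cB$ into $\cA$. Passing from $G_1$ to $G_2$ replaces a nontrivial element of $G_1$ by a map that is piecewise given by such elements, with pieces in $\cB$. This map still sends $\cA$ into $\cB$. Hence the same pair $(\cA,\cB)$ works for both free products, and there is no need to find out where individual coordinates go.

The orbit equivalence we construct is Bowen's map $\Omega$, and as in [Bo11] its inverse is found by exchanging the two groups. The device of letting $\Gamma_2$ act on $Y_1$, and the resulting formula for $\Omega$, come from [MRV13]. Lemma \ref{lem:pingpong} is modeled on Klein's ping-pong lemma [dlH00, \S II.B]. Conditional independence across an edge is also how Markov chains over free groups are defined in [Bo10] and [Bo17], and the latter paper studies their orbit equivalence. The contribution of this note is the argument of \S\ref{sec:measure}, which we have not found in the literature.

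\subsection{Organization}

The map $\Omega$ is defined in \S\ref{sec:defn}. We check in \S\ref{sec:orbits} that it is a Borel isomorphism matching the orbits, and in \S\ref{sec:measure} that it carries $\nu_1$ to $\nu_2$. These three sections use no outside results beyond basic measure theory and reduced words in a free product.

\section{Defining the map $\Omega$}\label{sec:defn}

Removing an invariant null set from $X_i$ removes only an invariant null set from $Y_i$. After doing so and identifying $X_1$ with $X_2$ by the given orbit equivalence, we may assume that $G_1$ and $G_2$ act on one space $(X,\mu)$, that both actions are free, and that $G_1x=G_2x$ for every $x\in X$. We regard $G_1$, $G_2$ and $H$ as having only the identity in common, and write $\rho$ for evaluation at $e$ on both $Y_1$ and $Y_2$.

\begin{lem}\label{lem:lift}
There is a p.m.p. action of $G_2$ on $(Y_1,\nu_1)$ that has the same orbits as $G_1$, makes $\rho$ equivariant, and satisfies
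\begin{equation}\label{eqn:lift}
gy=ky\iff g\rho(y)=k\rho(y)\qquad(g\in G_2,\ k\in G_1).
\end{equation}
\end{lem}

\begin{proof}
Since $G_1$ acts freely on $X$, the map $\rho$ sends each $G_1$-orbit in $Y_1$ bijectively onto a $G_1$-orbit in $X$, which is also a $G_2$-orbit. Pull back the action of $G_2$ along these bijections. The result has the same orbits as $G_1$ and makes $\rho$ equivariant, and (\ref{eqn:lift}) holds because $\rho$ is injective on each orbit. For fixed $g\in G_2$, the Borel sets
$$D_{g,k}:=\{y\in Y_1:~g\rho(y)=k\rho(y)\}\qquad(k\in G_1)$$
partition $Y_1$, and the bijection $g$ agrees on $D_{g,k}$ with the measure-preserving map $k$. So $g$ is Borel and preserves $\nu_1$.
\end{proof}

Symmetrically, $G_1$ acts on $(Y_2,\nu_2)$, and (\ref{eqn:lift}) holds there too. The group $H$ acts on both spaces by the shift. By the universal property of free products, {\em both $\Gamma_1$ and $\Gamma_2$ now act on both $Y_1$ and $Y_2$}, preserving the measures. The action of $\Gamma_i$ on $Y_i$ is the original one.

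Define Borel maps $\Omega:Y_1\to Y_2$ and $\Theta:Y_2\to Y_1$ by
$$(\Omega y)(\gamma):=\rho(\gamma^{-1}y)\quad(\gamma\in\Gamma_2),\qquad(\Theta z)(\gamma):=\rho(\gamma^{-1}z)\quad(\gamma\in\Gamma_1).$$
They take values in $Y_2$ and $Y_1$ because $\rho$ is equivariant for $G_2$ and for $G_1$. Clearly $\rho\circ\Omega=\rho$. Moreover $\Omega$ is $\Gamma_2$-equivariant, since for $\delta,\gamma\in\Gamma_2$,
$$\Omega(\delta y)(\gamma)=\rho(\gamma^{-1}\delta y)=(\Omega y)(\delta^{-1}\gamma).$$

\section{Orbits and the inverse of $\Omega$}\label{sec:orbits}

\begin{prop}\label{prop:orbits}
The maps $\Omega$ and $\Theta$ are mutually inverse, and $\Omega(\Gamma_1y)=\Gamma_2\,\Omega y$ for all $y\in Y_1$.
\end{prop}

\begin{proof}
The groups $G_1$ and $G_2$ have the same orbits on $Y_1$, hence so do $\Gamma_1$ and $\Gamma_2$. Thus $\Omega(\Gamma_1y)=\Omega(\Gamma_2y)=\Gamma_2\,\Omega y$.

Given $k\in G_1$ and $y\in Y_1$, choose $g\in G_2$ with $g\rho(y)=k\rho(y)$. Since $\rho(\Omega y)=\rho(y)$, we may apply (\ref{eqn:lift}) at both $y$ and $\Omega y$ to get
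$$\Omega(ky)=\Omega(gy)=g\,\Omega y=k\,\Omega y.$$
As $\Omega$ also commutes with $H$, it is $\Gamma_1$-equivariant. So for $\gamma\in\Gamma_1$, by (\ref{eqn:rho}),
$$(\Theta\Omega y)(\gamma)=\rho(\gamma^{-1}\Omega y)=\rho(\gamma^{-1}y)=y(\gamma).$$
Hence $\Theta\Omega$ is the identity, and by symmetry so is $\Omega\Theta$.
\end{proof}

\section{Preservation of measure}\label{sec:measure}

\begin{prop}\label{prop:measure}
$\Omega_*\nu_1=\nu_2$.
\end{prop}

In a free product $\Gamma=G*H$, let $P$ be the set of elements whose reduced word begins, on the left, with a letter from $H$, and let $Q:=\Gamma-P$. Both are unions of cosets $\gamma G$, and $G\subset Q$. Also
\begin{equation}\label{eqn:words}
gP\subset Q\quad\text{and}\quad hQ\subset P\qquad(g\in G-\{e\},\ h\in H-\{e\}).
\end{equation}
For a $\sigma$-algebra $\cA$ on a $\Gamma$-space, write $\gamma\cA:=\{\gamma A:~A\in\cA\}$.

\begin{lem}[Ping-pong for independence]\label{lem:pingpong}
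Let $G*H\cc(Y,\nu)$ be any p.m.p. action. Suppose that $\cA$ and $\cB$ are independent $\sigma$-algebras of Borel sets such that
$$g\cA\subset\cB\quad\text{and}\quad h\cB\subset\cA\qquad(g\in G-\{e\},\ h\in H-\{e\}).$$
Let $\cC\subset\cB$ be a $G$-invariant $\sigma$-algebra. If the cosets $\gamma_1G,\ldots,\gamma_nG$ are distinct, then $\gamma_1\cC,\ldots,\gamma_n\cC$ are jointly independent.
\end{lem}

\begin{proof}
First, $\gamma\cC\subset\cA$ if $\gamma\in P$, and $\gamma\cC\subset\cB$ if $\gamma\in Q$. Indeed, $\gamma\cC$ depends only on $\gamma G$, so we may assume that the reduced word of $\gamma$ is empty or ends with a letter from $H$. Apply its letters to $\cC\subset\cB$ from right to left. Each letter from $H$ lands us in $\cA$, and each letter from $G$ lands us in $\cB$.

Now induct on $n$, the case $n=1$ being trivial. For $n\ge2$ we have $\gamma_1^{-1}\gamma_2\notin G$, so $\gamma_1^{-1}\gamma_2=gp$ with $g\in G$ and $p\in P$. Since $\nu$ is invariant, we may multiply all the $\gamma_j$ on the left by $(\gamma_1g)^{-1}$. Then $\gamma_1=g^{-1}\in Q$ and $\gamma_2=p\in P$. The families
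$$(\gamma_j\cC)_{\gamma_j\in P}\qquad\text{and}\qquad(\gamma_j\cC)_{\gamma_j\in Q}$$
therefore have fewer than $n$ members each, so each is jointly independent. The first lies in $\cA$ and the second in $\cB$. As $\cA$ and $\cB$ are independent, the combined family is jointly independent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:measure}]
Take the partition $\Gamma_1=P\sqcup Q$ above. Let $\cA$, $\cB$ and $\cC$ be the $\sigma$-algebras on $Y_1$ generated by the coordinates $y(\gamma)$ with $\gamma\in P$, with $\gamma\in Q$, and with $\gamma=e$, respectively. Since $P$ and $Q$ are disjoint unions of cosets, $\cA$ and $\cB$ are independent under $\nu_1$. We have $\cC\subset\cB$, and $\cC$ is invariant under both $G_1$ and $G_2$ because $\rho$ is equivariant for both. The shift by $\delta\in\Gamma_1$ carries the $\sigma$-algebra generated by $y(\gamma)$ to the one generated by $y(\delta\gamma)$, so (\ref{eqn:words}) gives
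$$k\cA\subset\cB\quad\text{and}\quad h\cB\subset\cA\qquad(k\in G_1-\{e\},\ h\in H-\{e\}).$$

Let $g\in G_2-\{e\}$ and $A\in\cA$. Recall that $g$ agrees with $k$ on $D_{g,k}\in\cC$. The piece $D_{g,e}$ is empty because $G_2$ acts freely on $X$. Hence
\begin{equation}\label{eqn:key}
gA=\bigcup_{k\in G_1-\{e\}}\big(kA\cap kD_{g,k}\big)\in\cB,
\end{equation}
since $kA\in\cB$ and $kD_{g,k}\in\cC\subset\cB$.

So Lemma \ref{lem:pingpong} applies to the action $G_2*H\cc(Y_1,\nu_1)$. For $\gamma\in\Gamma_2$, the coordinate $(\Omega y)(\gamma)=\rho(\gamma^{-1}y)$ is $\gamma\cC$-measurable, and it has law $\mu$ because $\gamma$ preserves $\nu_1$. By the lemma, coordinates taken from distinct cosets $\gamma G_2$ are jointly independent. By Definition \ref{defn:coinduced}, the law of $\Omega y$ is $\nu_2$.
\end{proof}

Propositions \ref{prop:orbits} and \ref{prop:measure} say that $\Omega$ is an orbit equivalence from $\Gamma_1\cc(Y_1,\nu_1)$ to $\Gamma_2\cc(Y_2,\nu_2)$. This proves Theorem \ref{thm:main}.

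\begin{thebibliography}{MRV13}

\bibitem[Bo10]{Bo10} L. Bowen, {\em Nonabelian free group actions: Markov processes, the Abramov--Rohlin formula and Yuzvinskii's formula}. Ergodic Theory Dynam. Systems 30 (2010), 1629--1663. arXiv:0806.4420.

\bibitem[Bo11]{Bo11} L. Bowen, {\em Orbit equivalence, coinduced actions and free products}. Groups Geom. Dyn. 5 (2011), no. 1, 1--15. arXiv:0906.4573.

\bibitem[Bo17]{Bo17} L. Bowen, {\em All properly ergodic Markov chains over a free group are orbit equivalent}. arXiv:1706.09483.

\bibitem[CFW81]{CFW81} A. Connes, J. Feldman and B. Weiss, {\em An amenable equivalence relation is generated by a single transformation}. Ergodic Theory Dynam. Systems 1 (1981), 431--450.

\bibitem[dlH00]{dlH00} P. de la Harpe, {\em Topics in geometric group theory}. University of Chicago Press, 2000.

\bibitem[Dy59]{Dy59} H. A. Dye, {\em On groups of measure preserving transformations. I}. Amer. J. Math. 81 (1959), 119--159.

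\bibitem[MRV13]{MRV13} N. Meesschaert, S. Raum and S. Vaes, {\em Stable orbit equivalence of Bernoulli actions of free groups and isomorphism of some of their factor actions}. Expo. Math. 31 (2013), 274--294. arXiv:1107.1357.

\bibitem[OW80]{OW80} D. Ornstein and B. Weiss, {\em Ergodic theory of amenable group actions. I: The Rohlin lemma}. Bull. Amer. Math. Soc. (N.S.) 2 (1980), 161--164.

\end{thebibliography}

\end{document}
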